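\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\S{{\mathcal S}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\e{\varepsilon}
\def\h{{\hbar}}
\def\g{{\gamma}}
\def\d{{\partial}}
\def\si{{\sigma}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumptions}
\numberwithin{equation}{section}

\begin{document}
\title[Supercritical caustic crossing for NLS]{Cascade of phase shifts and supercritical caustic crossing for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semi-classical defocusing Schr\"odinger equations with supercritical data focusing at a point, R.~Carles found a cascade of phase shifts, which he justified up to a boundary layer preceding the focal time. We go through this layer. In dimension $n\ge2$, we identify the time at which the WKB description breaks down, and show that it precedes the focal time for every nontrivial datum. Under growth conditions on the nonlinearity, we find the width of the solution at all times. We also prove that in general the cascade formula cannot be continued, because the caustic alters the amplitude. For the cubic equation on the line it can be continued: we compute the wave function on both sides of the caustic, for all Schwartz data, in the whole supercritical range, and outside a layer of optimal size.
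\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the limit $\e\to0$ in
\begin{equation}\label{eq:nls}
i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e=f\big(\e^k|u^\e|^2\big)u^\e\quad;\quad
u^\e_{\mid t=0}=a_0(x)e^{-i\frac{|x|^2}{2\e}},\qquad x\in\R^n.
\end{equation}
All the rays of linear geometric optics meet at $(t,x)=(1,0)$. For the critical value $k=n$, the passage through this point is governed by a scattering operator \cite{CaIUMJ,CaCMP}. We deal with the supercritical values $0<k<n$, under the hypotheses on $a_0$ and $f$ made in \cite{Ca}.

\begin{hyp}\label{hyp:base}
The amplitude $a_0\in\S(\R^n)$ is not identically zero. The function $f\in C^\infty([0,\infty);\R)$ satisfies $f(0)=0$ and $f'>0$.
\end{hyp}

Set $\g=k/n$, $\h=\e^{1-\g}$, $\tau_0=\e^\g$, and define $\psi_\pm$ by the conformal transform of \cite{Ca}, used here on each side of the focal time:
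\begin{equation}\label{eq:conf}
u^\e(t,x)=\frac{e^{i\frac{|x|^2}{2\e(t-1)}}}{|1-t|^{n/2}}\,
\psi_\pm\Big(\tau,\frac{x}{1-t}\Big),\qquad \tau=\frac{\e^\g}{|1-t|},\quad\pm(t-1)>0 .
\end{equation}
The limit $\h\to0$ leads to a compressible Euler system with time dependent pressure,
\begin{equation}\label{eq:euler}
\d_\tau\phi+\frac12|\nabla\phi|^2+\tau^{-2}f\big(\tau^n|a|^2\big)=0\quad;\quad
\d_\tau a+\nabla\phi\cdot\nabla a+\frac12a\Delta\phi=0 .
\end{equation}
For $n\ge2$, let $(a,\phi)\in C([0,T^*);H^\infty)$ be its maximal solution with data $(a_0,0)$ at $\tau=0$. The main theorem of \cite{Ca} states that for $n\ge2$ and $1<k<n$,
\begin{equation}\label{eq:carles}
\lim_{\Lambda\to\infty}\limsup_{\e\to0}\sup_{\tau_0\le\tau\le1/\Lambda}
\big\|\psi_-(\tau)-a_0e^{i\phi(\tau)/\h}\big\|_{L^2}=0,
\end{equation}
and that $\phi\sim\sum_{j\ge1}\tau^{jn-1}\phi_j$ as $\tau\to0$. The terms of this series become visible one after the other, whence the name cascade. The amplitude remains that of the linear problem.

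Formula \eqref{eq:carles} covers the region $1-t\gg\e^\g$, and an extension to $\tau\le T$ for some small $T$ is indicated in \cite{Ca}. Masaki \cite{Ma2} obtained such an extension for the Hartree equation, including the analogue of $k\le1$, and proved breakdown in radial Euler--Poisson cases. These descriptions all stop before $t=1$. Three problems are left open in \cite{Ca}: whether a caustic forms at all, whether $u^\e(1)$ concentrates at the scale $\e^\g$, and whether there is a WKB description for $t>1$, with how many phases. The most satisfactory answer to the last one would be that \eqref{eq:carles} has a counterpart after the focus:
\begin{equation}\label{eq:P}
\text{for }t>1,\text{ there is a real }\Phi^\e\text{ such that }
\big\|\psi_+-a_0e^{i\Phi^\e}\big\|_{L^2}\to0\text{ as }\e\to0 .
\end{equation}
We show that \eqref{eq:P} fails in general in every dimension $n\ge2$. For the cubic equation with $n=1$ we show that it holds, and we compute the phase.

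Our first result gives the optimal time range for the cascade. Let $(a_\e,\phi_\e)$ solve \eqref{eq:euler} with data $(a_0,0)$ at $\tau=\tau_0$. Let $(a^{(1)},\phi^{(1)})$ solve the linearization of \eqref{eq:euler} about $(a,\phi)$, with source $\frac i2\Delta a$ in the second equation and zero data at $\tau=0$.

\begin{theo}\label{theo:before}
Let $n\ge2$ and $0<k<n$, under Assumptions~\ref{hyp:base}.\\
$1.$ For every $T<T^*$ and $\e$ small, $u^\e$ is smooth for $0\le t\le1-\e^\g/T$, and
\[
\sup_{\tau_0\le\tau\le T}\big\|\psi_--ae^{i\phi^{(1)}}e^{i\phi_\e/\h}\big\|_{L^2\cap L^\infty}
\lesssim\e^\g+\e^{1-\g}.
\]
If $k>1$, one may replace $\phi_\e$ with $\phi$, at the cost of an error $\O(\e^{k-1})$.\\
$2.$ The time $T^*$ is finite.\\
$3.$ There is no sequence $\e\to0$ along which $\psi_-=A^\e e^{i\Phi^\e/\h}$ on $[\tau_0,T^*)$, with $\Phi^\e$ real and $A^\e(\tau)$, $\nabla\Phi^\e(\tau)$ bounded in $W^{1,\infty}$ uniformly in $\e$ and $\tau$.
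\end{theo}

Since $ae^{i\phi^{(1)}}\to a_0$ as $\tau\to0$, the first point contains \eqref{eq:carles}. Its proof is an adaptation of \cite{Gr,Ca,Ma2}. The other two points say that a caustic always forms, at the time $1-\e^\g/T^*<1$. For compactly supported data and the usual Euler equations, blow-up goes back to \cite{MUK}. Our proof follows the same virial idea, together with a control of the tails.

To go further we need global solutions. Put $F(y)=\int_0^yf$ and $p(y)=yf(y)-F(y)$.

\begin{hyp}\label{hyp:global}
We have $p\ge\frac2nF$, and $f'(y)\lesssim\<y\>^{\delta-1}$ for some $\delta>0$ with $(n-2)\delta<2$.
\end{hyp}

\begin{theo}\label{theo:after}
Let $n\ge2$ and $0<k<n$, under Assumptions~\ref{hyp:base} and \ref{hyp:global}.\\
$1.$ For $\e$ small and all $t\in\R$,
\[
\|xu^\e(t)\|_{L^2}\approx\e^\g+|1-t|\quad;\quad
\big\|\big(x+i\e(t-1)\nabla\big)u^\e(t)\big\|_{L^2}\lesssim\e^\g .
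\]
The family $\e^k|u^\e(1,\e^\g x)|^2$ is weakly relatively compact in $L^1$, and the potential energy satisfies $\e^{-k}\int F(\e^k|u^\e(1)|^2)\approx1$.\\
$2.$ Every sequence $\e\to0$ has a subsequence along which, for all $t>1$, the measures $|\psi_+(\frac{\e^\g}{t-1},x)|^2dx$ converge narrowly to a measure $\mathfrak m$ independent of $t$.\\
$3.$ Suppose in addition that $p\le F$ and that $f(y)=y$ near $y=0$. For $a_0$ in a nonempty open subset of $\S(\R^n)$, every such $\mathfrak m$ satisfies
\[
\int x_1^2\,d\mathfrak m<\int x_1^2|a_0|^2dx .
\]
In particular, \eqref{eq:P} fails for every $t>1$ and along every sequence $\e\to0$.
\end{theo}

All these hypotheses hold for the cubic equation when $n=2,3$. They can be met in any dimension, by letting $yF'/F$ pass from $2$ to $1+2/n$ slowly in the variable $\log y$. The first point confirms the scale $\e^\g$ predicted in \cite{Ca}. It also shows that at the wavelength $\e$ only one phase is present for $t>1$. It follows from Theorem~\ref{theo:before} and the pseudo-conformal law \cite{GV}; for a related upper bound in the Hartree case, see \cite{Ma1}. For the third point, we compare $u^\e$ with an affine gas flow (see \cite{Si}) through a modulated energy in the sense of \cite{Br}.

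We turn to the case $n=1$, $f(y)=y$, $0<k<1$, which is not covered by \cite{Ca}. The nonlinear term in \eqref{eq:euler} is now $|a|^2/\tau$, which is not integrable at $\tau=0$. We say that a solution has \emph{asymptotic data} $(b,\Theta)$ if
\[
a(\tau)\to b\quad\text{and}\quad\phi(\tau)+|b|^2\log\tau\to\Theta\quad\text{uniformly, as }\tau\to0 .
\]
Let $L=|\log\e|$, and introduce
\[
\K\rho(x)=\int_\R\operatorname{sgn}(x-y)\log|x-y|\,\rho'(y)\,dy\quad;\quad
G(\nu)=\IM\log\Gamma(1+i\nu).
\]
In Proposition~\ref{prop:in} we associate to $a_0$ two functions $b=a_0+\O(\e^k)$ and $\theta=\O(\e^k)$. They have complete expansions in powers of $\e^k$ and $\e$, whose coefficients are differential polynomials in $a_0$ and $\bar a_0$. With $\rho=|b|^2$, set
\begin{equation}\label{eq:Theta}
\Theta_-=\theta-kL\rho\quad;\quad
\Theta_+=\theta-(2-k)L\rho-2\K\rho+2\h\,G(\rho/\h).
\end{equation}

\begin{theo}\label{theo:1d}
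Let $n=1$, $f(y)=y$, $0<k<1$ and $a_0\in\S(\R)\setminus\{0\}$. There is $c>0$ such that for $\e$ small, \eqref{eq:euler} has solutions $(a_-,\phi_-)$ and $(a_+,\phi_+)$ on $0<\tau\le c/L$, with asymptotic data $(b,\Theta_-)$ and $(b,-\Theta_+)$ respectively, for which the following holds.\\
$1.$ For $0<\tau\le c/L$, that is for $|t-1|\ge c^{-1}\e^k|\log\e|$,
\begin{equation}\label{eq:1d}
\big\|\psi_-e^{-i\phi_-/\h}-a_-\big\|_{H^1}+\big\|i\psi_+e^{i\phi_+/\h}-a_+\big\|_{H^1}\lesssim\sqrt\tau .
\end{equation}
For $\tau\ge\e$, this remains true if $b$ and $\theta$ are replaced by their expansions, truncated with an error $\O(\e^6)$.\\
$2.$ We have $\|a_\pm(\tau)-a_0\|_{L^2}\lesssim\e^k+\tau(L+|\log\tau|)$. Hence \eqref{eq:P} holds, uniformly for $t-1\gg\e^k|\log\e|$.\\
$3.$ This range is optimal on both sides: for fixed $\eta\in(0,c]$, $|\psi_\pm(\eta/L)|$ does not converge to $|a_0|$ in $L^2$.
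\end{theo}

When $k>1/2$ and $t$ is fixed, the outgoing wave has a closed form.

\begin{cor}\label{cor}
Suppose moreover that $k>1/2$, and let $\rho_0=|a_0|^2$, $\xi=x/(1-t)$. For fixed $t>1$, up to an error $o(1)$ in $L^2$,
\[
u^\e(t,x)=\frac{e^{i\frac{x^2}{2\e(t-1)}}}{\sqrt{t-1}}\,a_0(\xi)
\exp\Big(i\e^{k-1}\Big(\rho_0\log\frac{\e^{2k}\rho_0^2}{t-1}-2\rho_0-2\K\rho_0\Big)(\xi)\Big).
\]
\end{cor}

The Maslov factor $e^{-i\pi/2}$ of the linear theory is absent from this formula: the nonlinearity cancels it.

Integrability enters the proof of Theorem~\ref{theo:1d} only for \emph{fixed} $\e$, through the formula of Zakharov and Manakov \cite{ZM}, as justified by Deift and Zhou \cite{DZ}, and the injectivity of the scattering transform. This identifies the state at $t=+\infty$. The main task is to come back from $t=+\infty$ uniformly in $\e$. Modified wave operators for large data, as in \cite{KM}, are constructed for a fixed state, whereas ours has size $\h^{-1/2}$. Moreover, $\Theta_+$ contains a regularization of $2\rho\log\rho$, whose derivatives blow up near the zeros of $a_0$. We therefore solve \eqref{eq:euler} in a class of symbols adapted to these zeros, and prove a stability estimate with the matching weight. The latter is a weighted form of the energies of \cite{AC,CR}.

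Sections~\ref{sec:cascade} and \ref{sec:caustic} contain the proof of Theorem~\ref{theo:before}. Theorem~\ref{theo:after} is proved in Section~\ref{sec:beyond}, and Theorem~\ref{theo:1d} in Section~\ref{sec:1d}. Section~\ref{sec:open} lists what is left open. Throughout, $\e$ is small, and an estimate in $H^\infty$ or in $\S$ means an estimate in each seminorm.

\section{The cascade up to the maximal time}
\label{sec:cascade}

\subsection{Energy estimates}
\label{sec:energy}
Both $\psi_-$ and $\overline{\psi_+}$ solve
\begin{equation}\label{eq:psi}
i\h\d_\tau\psi+\frac{\h^2}{2}\Delta\psi=\tau^{-2}f\big(\tau^n|\psi|^2\big)\psi,
\end{equation}
and $\psi_-(\tau_0)=a_0$. Following Grenier \cite{Gr}, consider for $h\in\{0,\h\}$ the system
\begin{equation}\label{eq:gr}
\d_\tau\phi+\frac12|\nabla\phi|^2+\tau^{-2}f\big(\tau^n|a|^2\big)=0\ ;\quad
\d_\tau a+\nabla\phi\cdot\nabla a+\frac12a\Delta\phi=\frac{ih}{2}\Delta a .
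\end{equation}
For $h=0$ it is \eqref{eq:euler}. For $h=\h$ it implies that $ae^{i\phi/\h}$ solves \eqref{eq:psi}. With $\mu=\tau^{n/2-1}$ and $V=\nabla\phi/\mu$, the unknown $U=(a,V)$ satisfies
\begin{equation}\label{eq:sym}
\begin{aligned}
&\d_\tau a+\mu\Big(V\cdot\nabla a+\frac12a\operatorname{div}V\Big)=\frac{ih}2\Delta a,\\
&\d_\tau V+\frac{n-2}{2\tau}V+\mu\Big(V\cdot\nabla V+2f'\big(\tau^n|a|^2\big)\RE(\bar a\nabla a)\Big)=0,
\end{aligned}
\end{equation}
and $\phi$ is recovered from
\begin{equation}\label{eq:recover}
\d_\tau\phi=-\tau^{n-2}\Big(\frac12|V|^2+\tau^{-n}f\big(\tau^n|a|^2\big)\Big).
\end{equation}
The first order part of \eqref{eq:sym} is symmetrized by $S=\operatorname{diag}(I_2,(4f')^{-1}I_n)$, which is smooth and positive up to $\tau=0$. The term $\frac{ih}2\Delta a$ is skew-symmetric. For $n\ge2$, $\mu$ is locally bounded and the singular term is a damping. The usual tame estimates \cite{Maj} therefore give, on bounded time intervals,
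\begin{equation}\label{eq:tame}
\frac{d}{d\tau}\sum_{|\alpha|\le m}(S\d^\alpha U,\d^\alpha U)\le C_m\big(\|U\|_{W^{2,\infty}}\big)\|U\|_{H^m}^2,
\end{equation}
uniformly in $h$ and in the initial time. The same remarks apply to the difference of two solutions and to the linearized system.

Let $n\ge2$. Letting the initial time tend to $0$, we obtain $(a,\phi)$ and $(a^{(1)},\phi^{(1)})$. By \eqref{eq:recover}, locally uniformly on $[0,T^*)$ and in $H^\infty$,
\[
\phi,\ \phi^{(1)}=\O(\tau^{n-1}),\qquad a-a_0=\O(\tau^n),\qquad a^{(1)}=\O(\tau).
\]
If $T^*<\infty$, then $\|(a,\nabla\phi)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$, by the continuation principle of \cite[Chapter~2]{Maj}.

We shall also use the following remark, valid for all $n\ge1$. If $\nabla\phi$ is bounded in $L^1_\tau H^\infty$ on a bounded interval and $a=a_0$ at an endpoint, then $a$ is bounded in $\S$. Indeed, the $L^2$ estimates for $x^\alpha\d^\beta a$, $|\alpha|+|\beta|\le m$, derived from the second equation of \eqref{eq:gr}, form a closed linear system.

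\subsection{Convergence}

\begin{lem}\label{lem:stab}
Let $n\ge2$, $T>0$ and $\eta=\eta(\e)\to0$. Suppose that on $[\tau_0,T]$, in $H^\infty$,
\[
\tilde a=\O(1),\quad\tilde\phi=\O(\tau^{n-1}),\quad\tilde a(\tau_0)=a_0+\O(\eta),\quad\tilde\phi(\tau_0)=0,
\]
and that $(\tilde a,\tilde\phi)$ solves the two equations of \eqref{eq:gr} with errors $\O(\eta\tau^{n-2})$ and $\O(\eta)$ respectively. Then for $\e$ small, the solution of \eqref{eq:gr} with data $(a_0,0)$ at $\tau_0$ exists on $[\tau_0,T]$, and equals $(\tilde a+\O(\eta),\tilde\phi+\O(\eta\tau^{n-1}))$ in $H^\infty$.
\end{lem}

\begin{proof}
The function $\tilde U=(\tilde a,\nabla\tilde\phi/\mu)$ is bounded in $H^\infty$. Since $\tau^{n-2}/\mu=\mu$, it solves \eqref{eq:sym} up to $\O(\eta)$. For $m>n/2+2$, the energy estimate for $U-\tilde U$ gives $\|U-\tilde U\|_{H^m}\lesssim\eta$ as long as this norm is at most $1$, hence on all of $[\tau_0,T]$. The estimate on the phase follows from \eqref{eq:recover}.
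\end{proof}

Fix $T<T^*$. We first apply the lemma with $h=0$, $(\tilde a,\tilde\phi)=(a,\phi-\phi(\tau_0))$ and $\eta=\tau_0^{n-1}$. The error in the first equation is $\frac12|\nabla\phi(\tau_0)|^2-\nabla\phi\cdot\nabla\phi(\tau_0)=\O(\eta\tau^{n-1})$, and the error in the second is $\O(\eta)$. Thus
\begin{equation}\label{eq:eps}
(a_\e,\phi_\e)=(a,\phi)+\O(\tau_0^{n-1}),\qquad\phi_\e=\O(\tau^{n-1}).
\end{equation}
We apply it again with $h=\h$ and
\[
\tilde a=a_\e+\h a^{(1)},\qquad\tilde\phi=\phi_\e+\h\big(\phi^{(1)}-\phi^{(1)}(\tau_0)\big),\qquad\eta=\h(\h+\tau_0).
\]
The terms of order $\h^0$ vanish. By \eqref{eq:eps} and the definition of the corrector, the terms of order $\h$ cancel up to $\O(\h\tau_0^{n-1})$. The others are $\O(\h^2)$. In the first equation, all these errors carry an additional factor $\O(\tau^{n-2})$. Therefore
\begin{equation}\label{eq:wkb}
\psi_-=a^\h e^{i\phi^\h/\h},\qquad a^\h=a+\O(\h+\tau_0),\qquad
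\frac{\phi^\h-\phi_\e}{\h}=\phi^{(1)}+\O(\h+\tau_0)
\end{equation}
in $H^\infty$. Since $\tau_0^{n-1}/\h=\e^{k-1}$, the first point of Theorem~\ref{theo:before} follows. As $a^\h$ is bounded in $\S$, we also have $a^\h\to a$ in $\S$.

\section{Formation of a caustic}
\label{sec:caustic}

\subsection{The maximal time is finite}
Assume that $T^*=\infty$, and let $I(\tau)=\int|x|^2|a|^2$. Since $p'(y)=yf'(y)$, the system \eqref{eq:euler} yields
\[
I'(0)=0,\qquad I''=2\int|a|^2|\nabla\phi|^2+2n\tau^{-n-2}\int p\big(\tau^n|a|^2\big)>0 .
\]
Hence $I(T)\gtrsim T$ for large $T$. We show that the tails move too slowly for this to happen.

The system \eqref{eq:euler} is invariant under the scaling
\[
\hat a(\tau,x)=T^{n/2}a(T\tau,x),\qquad\hat\phi(\tau,x)=T\phi(T\tau,x).
\]
Let $R=T^{1/4}$, and let $\chi$ be smooth, zero near the origin and equal to $1$ for $|x|\ge1$. Then $T^{n/2}\chi(\cdot/R)a_0\to0$ in $H^\infty$ as $T\to\infty$. By \eqref{eq:tame}, for $T$ large the solution $U^\flat$ of \eqref{eq:sym} with $h=0$ issued from this amplitude and zero velocity exists on $[0,1]$. Its velocity $\mu V^\flat$ and all its characteristic speeds are at most $1$.

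Let $\hat U$ correspond to $(\hat a,\hat\phi)$. The difference $\hat U-U^\flat$ solves a linear system with the principal part of \eqref{eq:sym} evaluated at $U^\flat$, the damping term, and bounded terms of order zero. It vanishes at $\tau=0$ for $|x|\ge R$. In the $L^2$ estimate on $\{|x|\ge R+\tau\}$, the boundary term has the favorable sign, so $\hat U=U^\flat$ in this region. In particular, $|\nabla\hat\phi|\le1$ for $|x|\ge R+1$ and $\tau\le1$.

The flow $X$ of $\nabla\hat\phi$ thus satisfies $|X(1,x)|\le|x|+R+2$. It transports $|a_0|^2dx$ to $|a(T)|^2dx$, so
\[
I(T)=\int|X(1,x)|^2|a_0(x)|^2dx\lesssim R^2=\sqrt T .
\]
This contradiction proves that $T^*<\infty$.

\subsection{Breakdown of the WKB description}
Suppose that $\psi_-=A^\e e^{i\Phi^\e/\h}$ as in the third point of Theorem~\ref{theo:before}. Fix $\tau<T^*$. By \eqref{eq:wkb},
\[
|A^\e|\to|a|,\qquad|A^\e|^2\nabla\Phi^\e=\h\IM(\bar\psi_-\nabla\psi_-)+\O(\h)\to|a|^2\nabla\phi .
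\]
Thus $|a|$ is bounded in $W^{1,\infty}$, and $\nabla\phi$, $\nabla^2\phi$ are bounded on $\{a\ne0\}$, uniformly in $\tau<T^*$. The set $\{a=0\}$ is a union of trajectories of $\nabla\phi$. Along them $\nabla|a|^2=0$, so the acceleration vanishes and $\nabla\phi=0$. It follows that $\nabla\phi$ is bounded in $W^{1,\infty}(\R^n)$.

On $\{a\neq0\}$, the vector $\zeta=\IM(\bar a\nabla a)/|a|$ solves
\[
(\d_\tau+\nabla\phi\cdot\nabla)\zeta=-(\nabla^2\phi)\zeta-\tfrac12(\Delta\phi)\zeta,
\]
so it is bounded. So is $|\nabla a|^2=|\nabla|a||^2+|\zeta|^2$. This contradicts the continuation principle, and completes the proof of Theorem~\ref{theo:before}.

\section{Beyond the caustic in dimension $n\ge2$}
\label{sec:beyond}

\subsection{Concentration and outgoing measure}
Write $u^\e(t,x)=\e^{-k/2}\varphi(s,x/\e^\g)$ with $s=(t-1)/\e^\g$, so that
\[
i\h\d_s\varphi+\frac{\h^2}{2}\Delta\varphi=f(\varrho)\varphi,\qquad\varrho=|\varphi|^2 .
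\]
The nonlinearity is defocusing and $H^1$ subcritical. Hence $\varphi$ is global, with $\varphi,\nabla\varphi,x\varphi\in C(\R;L^2)$, and the conservation laws and virial identities hold \cite{Caz}. With
\[
I_j=\int x_j^2\varrho,\qquad M_j=\h\IM\int x_j\bar\varphi\,\d_j\varphi,\qquad N_j=\|\h\d_j\varphi\|_{L^2}^2,
\]
they read $\int\varrho=\|a_0\|_{L^2}^2$ and
\begin{equation}\label{eq:moments}
\dot I_j=2M_j,\qquad\dot M_j=N_j+\int p(\varrho),\qquad
E:=\frac12\sum_jN_j+\int F(\varrho)=\text{const}.
\end{equation}
Evaluating at $t=0$, we see that $E\to\frac12\|xa_0\|_{L^2}^2>0$. The pseudo-conformal law follows from \eqref{eq:moments}:
\[
Q(s):=\frac12\|(x+i\h s\nabla)\varphi\|_{L^2}^2+s^2\int F(\varrho),\qquad\dot Q=s\int(2F-np)(\varrho).
\]
Thus $Q(s)\le Q(0)=\frac12\|x\varphi(0)\|_{L^2}^2$. For a fixed $s_1<-1/T^*$, $\|x\varphi(s_1)\|_{L^2}$ is bounded, since $a^\h$ is bounded in $\S$. Moreover, $s\mapsto\|x\varphi\|_{L^2}$ is Lipschitz with constant $\sqrt{2E}$. Therefore
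\[
\|x\varphi(s)\|_{L^2}\lesssim\<s\>,\qquad Q(s)\lesssim1\qquad(s\in\R),
\]
which are the two upper bounds of the theorem.

For $|s|$ large we have $\int F(\varrho)\le Q/s^2\le E/2$, so $\|x\varphi\|_{L^2}\ge|s|\sqrt E-\sqrt{2Q}\gtrsim|s|$. The inequality $p\ge\frac2nF$ implies $F(y)\gtrsim y^{1+2/n}$ for $y\ge1$. Since $\int F(\varrho)\le E$, the densities $\varrho(s)$ are equi-integrable, so $\|x\varphi\|_{L^2}\gtrsim1$ for all $s$. This gives the lower bound. The family $\varrho(0)$ is tight and equi-integrable, hence weakly relatively compact in $L^1$. Half of its mass lies in a fixed ball, so $\int F(\varrho(0))\gtrsim1$ by Jensen's inequality. The first point of Theorem~\ref{theo:after} is proved.

For $\chi\in C_c^1(\R^n)$ and $s>0$, we have $\int\chi|\psi_+(1/s)|^2=\int\chi(-x/s)\varrho(s,x)dx$. By the continuity equation, the derivative of this quantity with respect to $s$ is
\[
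-\frac1s\int\nabla\chi\Big(-\frac xs\Big)\cdot\IM\Big(\bar\varphi\Big(\h\nabla-i\frac xs\Big)\varphi\Big)dx
=\O\big(\sqrt Q\,s^{-2}\big).
\]
Its values at two fixed times $t,t'>1$ thus differ by $\O(\e^\g)$. The second moments of $|\psi_+(1/s)|^2$ are bounded for $s\ge1$, so the second point follows from Prokhorov's theorem.

\subsection{Affine flows}
Consider the system
\begin{equation}\label{eq:ode}
\ddot\lambda_j=\frac{2}{\lambda_j\Pi},\qquad\Pi=\lambda_1\cdots\lambda_n,\qquad\lambda_j>0 .
\end{equation}

\begin{lem}\label{lem:ode}
There are $c,c^+\in(0,\infty)^n$, with $|c|$ as small as we wish and $c_1^+<c_1$, and a global solution of \eqref{eq:ode} with $1/\Pi\le|c|^2/4$, such that $\dot\lambda_j\to c_j^+$ as $s\to+\infty$ and
\[
\lambda_j=c_j|s|+\O(|s|^{1-n}),\qquad\dot\lambda_j=-c_j+\O(|s|^{-n})\qquad\text{as }s\to-\infty .
\]
\end{lem}

\begin{proof}
For $c\in(0,\infty)^n$, a contraction argument for
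\[
\lambda_j(s)=-c_js+\int_{-\infty}^s\frac{2(s-s')}{\lambda_j(s')\Pi(s')}\,ds'
\]
gives a solution near $-\infty$, depending smoothly on $c$. The identity $\frac12\sum\dot\lambda_j^2+2/\Pi=\frac12|c|^2$ shows that it is global, and bounds $1/\Pi$.

For $c=(1,\dots,1)$, all the $\lambda_j$ equal one function $\lambda$. Then $z=\dot\lambda$ increases from $-1$ to $1$, with $1-z^2=\frac4n\lambda^{-n}$. For nearby $c$, convexity gives $\dot\lambda_j\ge1/2$ after a fixed time. The forces are then $\O(s^{-n-1})$, and their derivatives with respect to the $\lambda_j$ are $\O(s^{-n-2})$. Hence $c^+$ exists and is a $C^1$ function of $c$.

Differentiate at $(1,\dots,1)$ in the direction $e=(1,-1,0,\dots,0)$. The variation of the solution is $\lambda m\,e$, where $m=1+\O(|s|^{-n})$ at $-\infty$ and $\frac d{ds}(\lambda^2\dot m)=-4\lambda^{-n}m$. The variation of $c^+$ is $m(+\infty)e$. In the variable $z$,
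\[
(1-z^2)m_{zz}-2\Big(1-\frac1n\Big)z\,m_z+\frac4n\,m=0,\qquad m=1+\O(1+z).
\]
So $m={}_2F_1\big(-\kappa,\kappa+1-\frac2n;1-\frac1n;\frac{1+z}2\big)$, where $\kappa>0$ solves $\kappa(\kappa+1-\frac2n)=\frac4n$. By Gauss' formula,
\[
m(+\infty)=\frac{\Gamma(1-\frac1n)\Gamma(\frac1n)}{\Gamma(1-\frac1n+\kappa)\Gamma(\frac1n-\kappa)}
=\frac{\sin\pi(\frac1n-\kappa)}{\sin\frac\pi n}.
\]
This number is less than $1$, because $\kappa=\sqrt2$ if $n=2$, and $0<\kappa\le1$ if $n\ge3$. Hence $c_1^+<c_1$ for $c=(1,\dots,1)+\eta e$ with $\eta>0$ small. Finally, the symmetry $\lambda_j(s)\mapsto A\lambda_j(A^{-1-n/2}s)$ multiplies both $c$ and $c^+$ by $A^{-n/2}$.
\end{proof}

\subsection{The amplitude is modified}
Suppose that $\frac2nF\le p\le F$ and $f(y)=y$ on $[0,y_0]$. Fix a solution as in Lemma~\ref{lem:ode} with $|c|^2/4\le y_0/(2n)$. The constants denoted by $C$ below depend only on this solution. Let
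\[
\alpha_j=\frac{\dot\lambda_j}{\lambda_j},\qquad g=\frac1\Pi\Big(1-\sum_j\frac{x_j^2}{\lambda_j^2}\Big),\qquad
K_j=\frac12\|(\h\d_j-i\alpha_jx_j)\varphi\|_{L^2}^2,
\]
\[
P=\int\Big(F(\varrho)-g\varrho+\frac12g_+^2\Big),\qquad
\tilde P=\int\Big(p(\varrho)-g\varrho+\frac12g_+^2\Big),\qquad H=P+\sum_jK_j ,
\]
where $g_\pm=\max(\pm g,0)$. Where $\varrho\le y_0$, both integrands equal $\frac12(\varrho-g_+)^2+g_-\varrho\ge0$. Where $\varrho\ge y_0$, we have $p-F/n\ge F/n\ge y_0\varrho/(2n)\ge g_+\varrho$. Consequently,
\begin{equation}\label{eq:PP}
0\le P/n\le\tilde P\le P .
\end{equation}
For a constant $C_0$ independent of $s$, we can write
\[
K_j=\frac{N_j}2-\alpha_jM_j+\frac{\alpha_j^2}{2}I_j,\qquad
P-\int F(\varrho)=\frac1\Pi\Big(C_0+\sum_j\frac{I_j}{\lambda_j^2}\Big).
\]
Using \eqref{eq:moments} and $\dot\alpha_j+\alpha_j^2=2/(\lambda_j^2\Pi)$, we find
\[
\dot H=-\sum_j\alpha_j\big(2K_j+\tilde P\big).
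\]
For $s\le-1$ we have $\alpha_j=1/s+\O(|s|^{-n-1})$, so $\dot H\le(n/|s|+C|s|^{-n-1})H$ by \eqref{eq:PP}. On a bounded interval, $\dot H\le CH$. For large $s$ we have $\alpha_j\ge1/(2s)$, so $\dot H\le-H/(2s)$. Altogether, for any $s_1\le-1$ and $s\ge s_1$,
\[
H(s)\le C\<s\>^{-1/2}|s_1|^nH(s_1).
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\frac d{ds}\frac{\sqrt{I_1}}{\lambda_1}\Big|=\frac{|M_1-\alpha_1I_1|}{\lambda_1\sqrt{I_1}}\le\frac{\sqrt{2K_1}}{\lambda_1}.
\]
Since $\lambda_1\ge\<s\>/C$, we infer
\begin{equation}\label{eq:width}
\frac{\sqrt{I_1(s)}}{\lambda_1(s)}\le\frac{\sqrt{I_1(s_1)}}{\lambda_1(s_1)}+C\big(|s_1|^nH(s_1)\big)^{1/2},\qquad s\ge s_1 .
\end{equation}

Fix $t>1$ and $s_1<-1/T^*$, and take $s=(t-1)/\e^\g$. We let $\e\to0$ first, and then $s_1\to-\infty$. With $\tau=1/|s_1|$, \eqref{eq:wkb} shows that
\[
\lim_{\e\to0}K_j(s_1)=\frac12\int|a(\tau)|^2\Big|\tau\d_j\phi(\tau)+\Big(\frac1{s_1}-\alpha_j(s_1)\Big)\frac{x_j}{\tau}\Big|^2dx=\O(\tau^{2n}).
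\]
Similarly, the iterated limit of $|s_1|^nP(s_1)$ is
\[
d(a_0)=\int\Big(\frac12\big(|a_0|^2-g^c_+\big)^2+g^c_-|a_0|^2\Big),\qquad
g^c=\frac{1}{c_1\cdots c_n}\Big(1-\sum_j\frac{x_j^2}{c_j^2}\Big).
\]
Since $I_1(s)=s^2\int x_1^2|\psi_+(1/s)|^2$, \eqref{eq:width} and lower semicontinuity give
\[
\Big(\int x_1^2\,d\mathfrak m\Big)^{1/2}\le\frac{c_1^+}{c_1}\|x_1a_0\|_{L^2}+C\sqrt{d(a_0)}.
\]
The set of $a_0\in\S$ for which the right hand side is less than $\|x_1a_0\|_{L^2}$ is open. As $c_1^+<c_1$ and $d(\sqrt{g_+^c})=0$, it contains all sufficiently fine mollifications of $\sqrt{g^c_+}$. This completes the proof of Theorem~\ref{theo:after}.

\section{Caustic crossing in dimension one}
\label{sec:1d}

In this section $n=1$, $f(y)=y$, $\tau_0=\e^k$ and $\h=\e^{1-k}$. We write $\ell=L+|\log\tau|$, and $\Sigma=\{u\in H^1:xu\in L^2\}$.

\subsection{The incoming state}

\begin{prop}\label{prop:in}
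There are $b=a_0+\O(\e^k)$ in $\S$, and a real $\theta=\O(\e^k)$ in $H^\infty$, such that for fixed $\e$, with $\rho=|b|^2$,
\begin{equation}\label{eq:in}
\psi_-(\tau)=b\,e^{i(\Theta_--\rho\log\tau)/\h}+o(1)\quad\text{in }L^\infty,\text{ as }\tau\to0 .
\end{equation}
They have complete asymptotic expansions in the powers $\e^{jk+m}$ ($j,m\ge0$), whose coefficients are differential polynomials in $a_0,\bar a_0$.
\end{prop}

\begin{proof}
We solve \eqref{eq:sym} with $h=\h$ \emph{backward} from $\tau_0$. Since $n=1$, the singular term is a damping in this direction, and $\int_0^{\tau_0}\mu=2\sqrt{\tau_0}$ is small. The energy estimates therefore bound $U$ in $H^\infty$ on $(0,\tau_0]$. Put $\si=\tau/\tau_0$. By \eqref{eq:recover}, $\phi=\O(|\log\si|)$ in $H^\infty$. Thus $a$ is bounded in $\S$, by the last remark of Section~\ref{sec:energy}. We have $\psi_-=ae^{i\phi/\h}$, where
\begin{align*}
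a(\si)&=a_0+\int_\si^1\Big(\e^k\big(\phi_xa_x+\tfrac12a\phi_{xx}\big)-\frac{i\e}2a_{xx}\Big)d\si',\\
\phi(\si)&=-|a(\si)|^2\log\si+\int_\si^1\Big(\frac{\e^k}2\phi_x^2-\log\si'\;\d_{\si'}|a|^2\Big)d\si' .
\end{align*}
Both integrands are $\O(\e^k\<\log\si'\>^2)$. Let $b=a(0)$, and let $\theta$ be the last integral at $\si=0$. Then $a\to b$ and $\phi+\rho\log\si\to\theta$, which is \eqref{eq:in}.

If $a$ is known up to $\O(\e^{kN})$ and $\phi$ up to $\O(\e^{kN}\<\log\si\>)$, the two formulas give them with $N+1$ in place of $N$, together with $b$ and $\theta$. Starting from $(a_0,-|a_0|^2\log\si)$, this iteration produces the expansions.
\end{proof}

\subsection{The outgoing state}
We use the following results, in the normalization of \cite[Section~1]{DMM}. Let $\mathbf q\in C(\R;\Sigma)$ solve $i\mathbf q_{\mathbf t}+\mathbf q_{\mathbf{xx}}=2|\mathbf q|^2\mathbf q$. Let $r$ be the reflection coefficient of $\mathbf q(0)$ for the system
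\[
\Psi'=\begin{pmatrix}-iz&\mathbf q\\ \bar{\mathbf q}&iz\end{pmatrix}\Psi .
\]
Then $r\in\Sigma$, $\sup|r|<1$, and the map $\mathbf q(0)\mapsto r$ is injective on $\Sigma$ \cite{Zh}. Set $\nu=-\frac1{2\pi}\log(1-|r|^2)$. By \cite{DZ} and \cite[Theorem~1.1]{DMM}, as $\mathbf t\to\pm\infty$, uniformly in $z=-\mathbf x/(4\mathbf t)$,
\begin{equation}\label{eq:DZ}
\mathbf q=|\mathbf t|^{-1/2}\Big(\alpha_\pm(z)\,e^{i\frac{\mathbf x^2}{4\mathbf t}\mp i\nu(z)\log(8|\mathbf t|)}+o(1)\Big),
\end{equation}
where $|\alpha_\pm|^2=\nu/2$ and
\begin{align*}
\arg\alpha_+(z)&=-2\int_{-\infty}^z\log(z-y)\,d\nu(y)+\frac\pi4+\arg\Gamma(i\nu(z))-\arg r(z),\\
\arg\alpha_-(z)&=-2\int_z^{\infty}\log(y-z)\,d\nu(y)-\frac\pi4-\arg\Gamma(i\nu(z))-\arg r(z).
\end{align*}
The references state the case $\mathbf t\to+\infty$. The other case follows by applying it to $\overline{\mathbf q(-\mathbf t,\mathbf x)}$, whose reflection coefficient is $\overline{r(-z)}$. Since $\Gamma(1+i\nu)=i\nu\Gamma(i\nu)$, we get
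\begin{equation}\label{eq:scatt}
\alpha_+=-i\,\alpha_-\,e^{2i(G(\nu)-\K\nu)} .
\end{equation}

These results apply to $\mathbf q=2\e^{k/2}u^\e$, with $\mathbf t=(t-1)/(8\e)$ and $\mathbf x=x/(2\e)$. Then $z=x/(1-t)$ and $8|\mathbf t|=1/(\h\tau)$, and \eqref{eq:DZ} becomes
\begin{equation}\label{eq:DZpsi}
\psi_\pm(\tau)=\sqrt{2\h}\,\alpha_\pm e^{\pm i\nu\log(\h\tau)}+o(1)\quad\text{as }\tau\to0 .
\end{equation}
Comparison with \eqref{eq:in} gives $\nu=\rho/\h$, and then $\sqrt{2\h}\,\alpha_-=be^{i(\theta-L\rho)/\h}$. By \eqref{eq:scatt} and \eqref{eq:Theta}, for fixed $\e$,
\begin{equation}\label{eq:out}
i\psi_+(\tau)=b\,e^{i(\Theta_++\rho\log\tau)/\h}+o(1)\quad\text{in }L^\infty,\text{ as }\tau\to0 .
\end{equation}
We also record a uniqueness property.

\begin{lem}\label{lem:unique}
Two $\Sigma$-valued solutions of \eqref{eq:psi} on $(0,\tau_1]$, whose difference tends to $0$ in $L^\infty$ as $\tau\to0$, are equal.
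\end{lem}

\begin{proof}
Each one is the transform $\psi_-$ of a global solution $\mathbf q\in C(\R;\Sigma)$. By \eqref{eq:DZpsi}, these solutions have the same $\nu$, hence the same $\alpha_-$, hence the same $r$.
\end{proof}

\subsection{The Euler system with singular asymptotic data}
Let $b$ range over a bounded subset of $\S$, and introduce
\[
\omega=\big(\h+\<x\>^2|b|^2\big)^{1/2},\qquad D=\omega\d_x,\qquad|g|_N=\sum_{m\le N}\|D^mg\|_{L^\infty}.
\]
The derivatives of order $m$ of $z\mapsto(\h+|z|^2)^{1/2}$ are $\O((\h+|z|^2)^{(1-m)/2})$. By the chain rule,
\[
\sqrt\h\le\omega\lesssim1,\qquad|\d_x^m\omega|\lesssim\omega^{1-m}.
\]
Hence $|g|_N\approx\sum_{m\le N}\|\omega^m\d_x^mg\|_{L^\infty}$. We call $g$ a \emph{symbol} if each $|g|_N$ is bounded uniformly in $\e$. Symbols form an algebra, which contains $\<x\>b/\omega$ and the functions with uniformly bounded derivatives of all orders. We call a real function $\Theta$ \emph{admissible} if $\|\Theta\|_{W^{1,\infty}}\lesssim L$ and $\Theta''/L$ is a symbol.

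\begin{lem}\label{lem:adm}
The functions $\Theta_\pm$ in \eqref{eq:Theta} are admissible.
\end{lem}

\begin{proof}
The kernel $\operatorname{sgn}(x)\log|x|$ is the sum of an $L^1$ function and a Lipschitz function, so $\K\rho$ and all its derivatives are bounded. It remains to treat $\mathcal G(b)$, where $\mathcal G(z)=\h G(|z|^2/\h)$. The classical bounds on the polygamma functions give $|G'(\nu)|\lesssim\log(2+\nu)$, and $|G^{(m)}(\nu)|\lesssim\<\nu\>^{1-m}$ for $m\ge2$. Therefore, for bounded $z$,
\begin{equation}\label{eq:G}
|\nabla^m\mathcal G(z)|\lesssim L\,(\h+|z|^2)^{1-m/2},\qquad m\ge0 .
\end{equation}
In particular $\|\mathcal G(b)\|_{W^{1,\infty}}\lesssim L$. Each derivative of $b$ is $\O(\<x\>^{-1})$, and $\<x\>(\h+|b|^2)^{1/2}\ge\omega$. So for $j\ge2$,
\[
|\d_x^j\mathcal G(b)|\lesssim L\sum_{m=1}^j(\h+|b|^2)^{1-m/2}\<x\>^{-m}\lesssim L\,\omega^{2-j}.\qedhere
\]
\end{proof}

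\begin{prop}\label{prop:euler}
Let $\Theta$ be admissible and $\rho=|b|^2$. There is $c>0$, independent of $\e$, such that \eqref{eq:euler} has a solution on $(0,c/L]$ satisfying
\begin{equation}\label{eq:data}
\|a-b\|_{L^2}+\sqrt\h\,\|a-b\|_{H^1}\lesssim\tau\ell,\qquad
\|\phi-\Theta+\rho\log\tau\|_{W^{1,\infty}}\lesssim\tau\ell^2 .
\end{equation}
Moreover, with $v=\phi_x$, there is a weight $\Omega$ such that $\Omega_\tau+v\Omega_x=0$, $\sqrt\h\le\Omega\lesssim1$, $|\Omega_x|\lesssim1$, and
\begin{equation}\label{eq:symb}
|v|+|v_x|+\Omega|v_{xx}|\lesssim\ell,\qquad|\d_x^ma|\lesssim\<x\>^{-1}\Omega^{1-m}\quad(0\le m\le3).
\end{equation}
\end{prop}

\begin{proof}
The zeros of $a$ move with the flow, so we use Lagrangian coordinates. We look for the flow $X(\tau,x)$ of $v$. With $J=X_x$, the equations are
\begin{equation}\label{eq:lagr}
a(\tau,X)=bJ^{-1/2},\qquad\tau X_{\tau\tau}=-J^{-1}\d_x(\rho/J).
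\end{equation}

\emph{Step 1: the Jacobian.} Put $\tau=\si^2/L$, $\beta=2b/\sqrt L$ and $\varrho=|\beta|^2$. The $x$-derivative of the second equation of \eqref{eq:lagr} reads
\[
J_{\si\si}-\frac{J_\si}\si=\frac{\varrho J_{xx}+3\varrho'J_x}{J^3}-\frac{3\varrho J_x^2}{J^4}-\frac{\varrho''}{J^2}.
\]
The function $J^0=1+\tau\big(\Theta''+\rho''(1-\log\tau)\big)$ solves $J^0_{\si\si}-J^0_\si/\si=-\varrho''$. For $\si\le1/2$ and all $N$,
\[
|J^0-1|_N+\si|J^0_\si|_N\lesssim\tau\ell\lesssim\si^2|\log\si| .
\]
Write $J=J^0+j$, $Y=j_\si$ and $Z=\bar\beta j_x$, and let $B=\beta/\omega$, which is a symbol. Since $\varrho j_{xx}+3\varrho'j_x=\RE(\beta Z_x+5\beta'Z)$, the unknown $W=(j,Y,Z)$ must solve
\begin{equation}\label{eq:fuchs}
j_\si=Y,\qquad Y_\si-\frac Y\si=J^{-3}\RE(B\,DZ)+\mathcal N,\qquad Z_\si=\bar B\,DY,
\end{equation}
where
\[
\mathcal N=\frac{\varrho J^0_{xx}+3\varrho'J^0_x+5\RE(\beta'Z)}{J^3}-\frac{3|\bar\beta J^0_x+Z|^2}{J^4}+\varrho''\Big(1-\frac1{J^2}\Big).
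\]
Conversely, \eqref{eq:fuchs} preserves the relation $Z=\bar\beta j_x$. The functions $\varrho/\omega^2$ and $\varrho'/\omega$ are symbols. So for small $\si$ and $W$, $\mathcal N$ is a smooth function of $(j,Z)$ whose coefficients are symbols, and at $W=0$ we have $|\mathcal N|_N\lesssim\si^2|\log\si|$.

In the variable $y=\int_0^xdx'/\omega\in\R$ we have $D=\d_y$. After multiplication of its second equation by $J^3$, \eqref{eq:fuchs} is a symmetric hyperbolic system whose coefficients have bounded $y$-derivatives. We solve it from $W(\si_1)=0$, $\si_1>0$, in the uniformly local space $H^6_{\rm ul}(\R_y)$, where such systems are locally well-posed \cite{Kato}. Let
\[
e_{y_0}=\sum_{m\le6}\int\frac{|D^mj|^2+J^3|D^mY|^2+|D^mZ|^2}{\cosh(y-y_0)}\,dy,\qquad e=\sup_{y_0}e_{y_0}.
\]
In $\d_\si e_{y_0}$, the top order terms combine into $2\RE\big(B\,D(D^mY\,D^mZ)\big)$, which we integrate by parts. The commutators and $\mathcal N$ are handled by Moser's inequalities. As long as $\si$ and $e$ are small, this gives
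\[
\d_\si e_{y_0}\le\frac2\si e_{y_0}+Ce+C\si^2|\log\si|\sqrt e .
\]
Divide by $\si^2$, integrate, and take the supremum over $y_0$. Gronwall's lemma yields $\sqrt e\lesssim\si^3|\log\si|$ on $[\si_1,\sqrt c\,]$, with $c$ and the constants independent of $\si_1$ and $\e$. We let $\si_1\to0$ and use Ascoli's theorem. The resulting solution on $0<\tau\le c/L$ satisfies $\frac12\le J\le2$ and
\begin{equation}\label{eq:J}
|J-1|_4\lesssim\tau\ell,\qquad|J_\tau|_4\lesssim\ell,\qquad J_\tau-J^0_\tau=\frac{LY}{2\si}\to0\quad(\tau\to0).
\end{equation}

\emph{Step 2: back to Eulerian coordinates.} Define
\begin{align*}
\mathcal V&=\Theta'-\rho'\log\tau+\int_0^\tau\big(\rho'-J^{-1}\d_x(\rho/J)\big)\frac{d\tau'}{\tau'},\qquad X=x+\int_0^\tau\mathcal V\,d\tau',\\
\Phi&=\Theta-\rho\log\tau+\int_0^\tau\Big(\frac12\mathcal V^2+\frac{\rho}{\tau'}\big(1-J^{-1}\big)\Big)d\tau' .
\end{align*}
By \eqref{eq:J},
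\begin{equation}\label{eq:V}
\mathcal V=\Theta'-\rho'\log\tau+\O(\tau\ell),\quad X-x=\O(\tau\ell),\quad\Phi=\Theta-\rho\log\tau+\O(\tau\ell^2).
\end{equation}
The function $\mathcal V_x-J_\tau$ is independent of $\tau$ and tends to $0$ as $\tau\to0$. Hence it vanishes, and $X_x=J$. The same argument then shows that $\Phi_x=\mathcal VJ$. Now set
\[
\phi(\tau,X)=\Phi,\qquad a(\tau,X)=bJ^{-1/2},\qquad\Omega(\tau,X)=\omega .
\]
Then $v(\tau,X)=\mathcal V$, and $(a,\phi)$ solves \eqref{eq:euler}. We have $v_x(\tau,X)=J_\tau/J$, and the Eulerian derivative corresponds to $J^{-1}\d_x$. So \eqref{eq:symb} and the bounds on $\Omega$ follow from \eqref{eq:J}, \eqref{eq:V} and the fact that $\<x\>b/\omega$ is a symbol.

The estimate on $\phi$ in \eqref{eq:data} follows from \eqref{eq:V}, since $\Theta-\rho\log\tau$ is $\O(\ell)$ in $W^{2,\infty}$. The estimate on $a$ is obtained by integrating $a_\tau=-va_x-\frac12v_xa$ and using \eqref{eq:symb}.
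\end{proof}

\subsection{A stability estimate}
Let $(a,\phi)$ be given by Proposition~\ref{prop:euler}. To a solution $\psi$ of \eqref{eq:psi} we associate
\[
A=\psi e^{-i\phi/\h},\quad w=A-a,\quad q=\frac{|A|^2-|a|^2}{\h},\quad
\mathcal E=\int\Big(|w_x|^2+\frac{q^2}\tau+\frac{|w|^2}{\Omega^2}\Big)dx .
\]
The unknown $q$ is borrowed from \cite{AC}. Note that $\|w\|_{H^1}^2\lesssim\mathcal E$.

\begin{prop}\label{prop:stab}
$1.$ If $\psi\in C([\tau_1,c/L];H^3)$ solves \eqref{eq:psi}, then $\mathcal E(\tau)\lesssim\mathcal E(\tau_1)+\tau$ on $[\tau_1,c/L]$, uniformly in $\e$ and $\tau_1>0$.\\
$2.$ If $\psi\in C((0,c/L];\Sigma)$ solves \eqref{eq:psi}, and $\psi-be^{i(\Theta-\rho\log\tau)/\h}\to0$ in $L^\infty$ as $\tau\to0$, then $\mathcal E(\tau)\lesssim\tau$, uniformly in $\e$.
\end{prop}

\begin{proof}
The equations for $w$ and $q$ are
\begin{align*}
&w_\tau+vw_x+\frac12v_xw=\frac{i\h}2(w_{xx}+a_{xx})-\frac i\tau qA,\\
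&q_\tau+(vq)_x=-\IM\big(\bar A(w_{xx}+a_{xx})\big).
\end{align*}
The term $\frac2\tau\int q\IM(\bar Aw_{xx})$ appears with opposite signs in the derivatives of $\int|w_x|^2$ and $\int q^2/\tau$. We are left with
\begin{align*}
\frac d{d\tau}\int\Big(|w_x|^2+\frac{q^2}\tau\Big)={}&-\int\frac{q^2}{\tau^2}-\int v_x\Big(2|w_x|^2+\frac{q^2}\tau\Big)-\RE\int v_{xx}w\bar w_x\\
&-\h\IM\int\bar w_xa_{xxx}-\frac2\tau\int q\IM\big((\bar a+\bar w)a_{xx}\big).
\end{align*}
Since $\Omega$ is transported and $\IM(\bar wA)=\IM(\bar wa)$, we also have
\[
\frac d{d\tau}\int\frac{|w|^2}{\Omega^2}=-2\h\int\frac{\Omega_x}{\Omega^3}\IM(\bar ww_x)-\h\int\frac{\IM(\bar wa_{xx})}{\Omega^2}+\frac2\tau\int\frac{q\IM(\bar wa)}{\Omega^2}.
\]
By \eqref{eq:symb} and $\h\le\Omega^2$,
\[
\frac{|a|}\Omega+\Omega|a_{xx}|+\frac{\h|\Omega_x|}{\Omega^2}\lesssim1,\qquad
|aa_{xx}|+\h|a_{xxx}|+\frac{\h|a_{xx}|}{\Omega}\lesssim\<x\>^{-1}.
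\]
Therefore
\[
\mathcal E'\le C\big(\ell+\tau^{-1/2}\big)\mathcal E+C\tau^{-1/2}\sqrt{\mathcal E}.
\]
As $\int_0^{c/L}(\ell+\tau^{-1/2})d\tau\lesssim1$, the first point follows.

For the second point, fix $\e$. Let $\tau_m\to0$, and let $\psi_m$ solve \eqref{eq:psi} with $\psi_m=ae^{i\phi/\h}\in H^3\cap\Sigma$ at $\tau=\tau_m$. By the first point, its functional satisfies $\mathcal E_m(\tau)\lesssim\tau$ on $[\tau_m,c/L]$. In particular $\|\h\d_x\psi_m\|_{L^2}\lesssim\ell$, and so
\[
\|x\psi_m(\tau)\|_{L^2}\le\|X(\tau_m)b\|_{L^2}+\int_{\tau_m}^\tau\|\h\d_x\psi_m\|_{L^2}\,d\tau'\lesssim1 .
\]
The embedding $\Sigma\subset L^2$ is compact, and the nonlinearity is Lipschitz in $L^2$ on bounded subsets of $H^1$. A subsequence of $(\psi_m)$ thus converges in $L^2$, locally uniformly on $(0,c/L]$, to a $\Sigma$-valued solution $\psi_\infty$. By lower semicontinuity, its functional is $\O(\tau)$. By \eqref{eq:data}, $\psi_\infty-\psi\to0$ in $L^\infty$ as $\tau\to0$. Lemma~\ref{lem:unique} gives $\psi=\psi_\infty$.
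\end{proof}

\subsection{Proof of Theorem~\ref{theo:1d} and Corollary~\ref{cor}}
Lemma~\ref{lem:adm} and Proposition~\ref{prop:euler} provide $(a_\pm,\phi_\pm)$. In view of \eqref{eq:in} and \eqref{eq:out}, the second point of Proposition~\ref{prop:stab} applies to $\psi_-$ with $(a_-,\phi_-)$, and to $\overline{i\psi_+}$ with $(\bar a_+,\phi_+)$. This proves \eqref{eq:1d}.

Suppose that $(b,\theta)$ is changed by $\O(\e^6)$ in $\S\times H^\infty$, and mark the new objects with a tilde. By \eqref{eq:G}, $\Theta_\pm$ changes by $\O(L\e^6)$ in $W^{1,\infty}$. At $\tau_1=\e^6$, \eqref{eq:data} gives
\[
\|\tilde a_\pm-a_\pm\|_{H^1}+\|\tilde\phi_\pm-\phi_\pm\|_{W^{1,\infty}}\lesssim\e^5 .
\]
Together with $\mathcal E(\tau_1)\lesssim\e^6$, this yields $\|\tilde w\|_{H^1}\lesssim\e^3$ and $\|\tilde q\|_{L^2}\lesssim\e^4$ at $\tau_1$. So $\tilde{\mathcal E}(\tau_1)\lesssim\e^2$. Since $\psi_\pm$ takes its values in $\S$, the first point of Proposition~\ref{prop:stab} applies, and $\tilde{\mathcal E}(\tau)\lesssim\tau$ for $\tau\ge\e$. This completes the first point of the theorem. The second follows from \eqref{eq:data} and Proposition~\ref{prop:in}.

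For the third point, let $\rho_0=|a_0|^2$. Since $G'(\nu)\sim\log\nu$ at infinity, $\Theta_\pm'/L\to-k\rho_0'$ pointwise on $\{\rho_0>0\}$. By \eqref{eq:V}, the flows satisfy $X_\pm(\eta/L,x)\to x\pm k\eta\rho_0'(x)$ on this set. Hence, by \eqref{eq:1d} and dominated convergence,
\begin{align*}
\lim_{\e\to0}\int\rho_0|\psi_\pm(\eta/L)|^2&=\int\rho_0\big(x\pm k\eta\rho_0'(x)\big)\rho_0(x)\,dx\\
&=\int\rho_0^2\pm k\eta\int\rho_0(\rho_0')^2+\O(\eta^2).
\end{align*}
After decreasing $c$, this differs from $\int\rho_0^2$ for all $\eta\in(0,c]$. Theorem~\ref{theo:1d} is proved.

Finally, let $k>1/2$ and fix $t>1$, so that $\tau=\e^k/(t-1)$. By \eqref{eq:data} and \eqref{eq:G},
\[
-\frac{\phi_+}\h=\frac1\h\Big(\rho_0\log\frac{\e^2}{t-1}-2\K\rho_0\Big)+2G\Big(\frac{\rho_0}\h\Big)+\O\big(\e^{2k-1}L^2\big)
\]
in $L^\infty$. Stirling's formula gives $2G(\nu)=2\nu\log\nu-2\nu+\frac\pi2+o(1)$ as $\nu\to\infty$. The constant $\frac\pi2$ cancels the factor $-i$ in $\psi_+=-ia_0e^{-i\phi_+/\h}+o(1)$. Corollary~\ref{cor} follows by dominated convergence on $\{a_0\neq0\}$.

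\section{Remaining questions}
\label{sec:open}

For $n\ge2$, we have not computed the wave function after the time $1-\e^\g/T^*$. By Theorem~\ref{theo:before}, this would require following the semi-classical limit beyond a singularity of \eqref{eq:euler}, whatever the datum. Theorem~\ref{theo:after} excludes additional phases at the wavelength $\e$, but not oscillations of $|\psi_+|$ at the wavelength $\h$. We do not know whether $\mathfrak m$ depends on the subsequence, nor whether it differs from $|a_0|^2dx$ for generic $a_0$.

For $n=1$, the wave function inside the layer $|t-1|<c^{-1}\e^k|\log\e|$ is not described. The conservation of the amplitude comes from \eqref{eq:scatt}, that is from integrability, and we do not know whether \eqref{eq:P} holds on the line for any other nonlinearity.

\end{document}
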